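\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\mathrm{KL}}

\title{Optimal detection and localization of misspecification\\ with uniform parametrization checks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bayesian model check should detect misspecification and indicate which part of the model is responsible. Uniform parametrization checks (UPCs) attempt both by testing posterior samples of the uniform variables that generate the model. However, an error in one part distorts the checks of other parts, and there has been no general theory of their power or of where they point. We give such a theory, in finite samples and with no regularity or independence assumptions on the model. Once $\log T$ exceeds the missing information, the harmonic mean of a default p-value over $T$ posterior samples detects and locates a fault as well as an oracle that knows it, up to a polynomial factor. With fewer samples, a correct component can receive by far the smallest p-value. These costs are unavoidable. At every $T$, no model-free combination rule gains more than a polynomial factor, and in the worst case every method based on simulation and posterior sampling needs as many calls. Tempering removes the exponential cost: for components of size $N$, one check using $O(\log N)$ tempered samples is asymptotically optimal in every model, against every stationary fault of finite relative entropy rate.
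\end{abstract}

\section{Introduction}

A Bayesian model is assembled from many assumptions, and an analyst who finds that it fits poorly must decide which one to change \citep{box}. Posterior predictive checks \citep{gms} leave this decision to the analyst's choice of test quantity, and their p-values are generally not uniform \citep{robins}. \citet{cm} proposed an alternative. They write the model as a function of independent uniform variables, called u-values. If the model is correct, a posterior sample of the u-values is again independent and uniform, so the u-values attached to each assumption can be checked with standard tests.

Validity alone does not make these uniform parametrization checks (UPCs) useful. One also needs a default test to have power, and a small p-value to implicate the right assumption. \citet{cm} observe that misspecification spreads from one group of u-values to others, although in their experiments the largest departure tends to occur at its source. They pose the theory of this effect, and the role of the parametrization, as open problems. Their rule for combining posterior samples is also supported only by experiments.

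In this paper, we address these questions for arbitrary models. The central observation is that the way samples are combined determines what a check measures. A single sample measures how far the imputed u-values have moved. The harmonic mean over many samples measures how much of the misfit a change to that part of the model could explain. Only the second quantity is guaranteed to be nearly largest at the source of the error.

Our main result, Theorem~\ref{thm:main}, compares a default check with an oracle that knows the true distribution. Here is a special case. Suppose that one of $K$ components is wrong, in a way described by a table of counts with $M$ possible values. If any procedure identifies the faulty component with error probability $\varepsilon$, then the component with the smallest p-value is the faulty one except with probability
\[
11KM\varepsilon ,
\]
provided that the p-values are averaged over enough tempered posteriors. For $N$ u-values and a fixed number of cells, $M$ is polynomial in $N$ and $O(N)$ tempered samples are enough. The same bound holds for $T$ samples from the ordinary posterior, up to a constant and an additive term that is small once $\log T$ exceeds the missing information. A parallel statement holds for power. Thus the default check has optimal error exponents in every model, including hierarchical, singular and nonidentified ones.

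We also determine what happens with fewer samples. The evidence against a component is that of the best explanation, within that component, whose missing information is at most $\log T$ (Theorem~\ref{thm:law}). No model-free rule extracts much more from the same samples (Theorem~\ref{thm:rule}). Neither the factor $M$ nor the threshold on $T$ can be improved in general, by any method (Theorems~\ref{thm:penalty} and~\ref{thm:calls}).

Section~\ref{sec:method} defines the checks, and Section~\ref{sec:previous} relates them to earlier work. Section~\ref{sec:theory} states the results. Section~\ref{sec:examples} gives two familiar models in which ordinary use of UPCs blames the wrong component, and Section~\ref{sec:discussion} discusses limitations. The proofs are in the supplement.

\section{Methodology}
\label{sec:method}

Write the dataset as $Y=g(U)$, where $U$ is uniform on $(0,1)^D$ and includes the u-values that generate the parameters. The map $g$ is any measurable map into a standard Borel space. Let $m$ be the law of $Y$, and let $\Pi_y$ be the conditional law of $U$ given $Y=y$. The null hypothesis is that the observed dataset $Y^0$ has law $m$.

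Fix $K$ disjoint blocks of u-values, which we call \emph{modules}. A module might generate the random effects, the measurement errors, or a single parameter. Changing the distribution of such a component changes the law of its u-values and leaves $g$ unchanged. We therefore suppose that $Y^0=g(U^0)$, where $U^0$ has some density $L$. We call $L$ a \emph{fault in} $S\subseteq\{1,\dots,K\}$ if it depends only on the u-values of the modules in $S$.

\begin{example}[Screening model]
\label{ex:screen}
Subject $i=1,\dots,n$ has a rare condition if $Z_i=1$, and takes two tests with results $Y_{ij}=\max\{Z_i,F_{ij}\}$. The variables $Z_i\sim\mathrm{Bernoulli}(0.01)$ and the false positives $F_{ij}\sim\mathrm{Bernoulli}(0.3)$ are independent, and each is obtained by thresholding a u-value. Module 1 generates the $Z_i$ and module 2 generates the $F_{ij}$. A wrong prevalence is a fault in $\{1\}$.
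\end{example}

\subsection{Choice of tests}

For each module $a$, choose a \emph{summary} $H_a$, a function of its u-values that takes $M_a$ values, each with positive probability. Suppose that the module has $N$ u-values and that $(0,1)$ is divided into $d$ bins. The four kinds of test in \citet{cm} correspond to the following summaries.
\begin{enumerate}
\item \emph{Extreme values:} the bin containing a single u-value, with narrow bins near $0$ and $1$.
\item \emph{Non-uniformity:} the histogram, for which $M_a\le (N+1)^{d-1}$.
\item \emph{Internal dependence:} the counts of all words of length $k+1$ in the sequence of bin labels, for which $M_a\le (N+1)^{d^{k+1}}$.
\item \emph{External dependence:} the histogram at each level of a discrete covariate.
\end{enumerate}
For a set $S$ of modules, let $H_S=(H_a)_{a\in S}$ and $M_S=\prod_{a\in S}M_a$, and let $\nu_S$ be the null distribution of $H_S$. Define
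\begin{equation}
\label{eq:e}
e_S(u)=\frac{1}{M_S\,\nu_S(H_S(u))}.
\end{equation}
This is a probability density on $(0,1)^D$, so $1/e_S(U)$ is a conservative p-value. We do not truncate it at one. For a histogram, it is within a factor $M_S$ of the p-value of the exact multinomial test.

We say that a fault in $S$ is \emph{resolved} if it is a function of $H_S$. For example, a histogram resolves every i.i.d.\ fault whose density is constant on the bins. A resolved fault satisfies $L\,\nu_S(H_S)\le1$, that is,
\begin{equation}
\label{eq:dom}
L\le M_S\,e_S .
\end{equation}

\subsection{Combining multiple posterior samples}

Given independent samples $U^{(1)},\dots,U^{(T)}$ from $\Pi_{Y^0}$, we use the harmonic mean of their p-values,
\begin{equation}
p^*_S=\Big(\frac1T\sum_{t=1}^T e_S(U^{(t)})\Big)^{-1}.
\end{equation}
We also consider a \emph{tempered} check. For $j=0,\dots,J-1$, draw one sample $W^{(j)}$ from the distribution proportional to $e_S(u)^{j/J}\,\Pi_{Y^0}(du)$, independently over $j$ and $S$. Then take the geometric mean of the p-values,
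\begin{equation}
p^\circ_S=\prod_{j=0}^{J-1}e_S(W^{(j)})^{-1/J}.
\end{equation}
Tempering is a small change to a Metropolis sampler. For a histogram with equal bins and counts $n_1,\dots,n_d$, moving one u-value from bin $i$ to another bin $i'$ multiplies $e_S$ by $(n_{i'}+1)/n_i$. We write $R_S=\log(\max e_S/\min e_S)$. With equal bins, $R_S$ is at most $N\log d$ per module.

\subsection{Locating the fault}

Let $p_S$ denote either p-value, with $p_\emptyset=1$. Given a list $\mathcal S$ of candidate sets and a penalty $\lambda\ge0$, report
\begin{equation}
\widehat S\in\operatorname*{arg\,min}_{S\in\mathcal S}\ \{\log p_S+\lambda|S|\}.
\end{equation}
When the candidates are single modules, this is the module with the smallest p-value. The \emph{repair} of $S$ is the model in which $U$ has density $e_S$. We write $m_S$ for its data distribution and $B_S(y)=\int e_S\,d\Pi_y$. Thus $B_S=dm_S/dm$ is the Bayes factor for the repair, and $B_\emptyset=1$.

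\section{Previous work}
\label{sec:previous}

Checks that compare a posterior sample with a known reference distribution were developed by \citet{johnson}, \citet{yuan} and \citet{seth}, and in the form used here by \citet{cm}. \citet{nott} and \citet{cabral} examine particular assumptions through local expansions of the model. More recently, \citet{dutta} prove calibration of aggregated posterior predictive checks. \citet{wang} locates misfit within a noise distribution by sample splitting, and proves calibration and consistency for independent replicates. \citet{xu} report that different errors in probabilistic programs can produce the same diagnostic symptoms. To our knowledge, no earlier result gives optimal power or localization in general models, or the number of posterior samples they require.

Our arguments combine several known ideas. The optimality of a count-based test for directly observed multinomial data is due to \citet{hoeffding}. Comparison with an oracle follows \citet{feder}, and the Markov approximation behind Corollary~\ref{cor:universal} is standard in universal coding \citep{ryabko}. \citet{thompson} compute likelihood ratios as posterior means of complete-data likelihood ratios, and \citet{vovkv} prove a related statement about algorithmic randomness. \citet{verdinelli} test fit with Bayes factors that expand the law of the probability integral transforms.

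The link between harmonic means of p-values and Bayes factors goes back to \citet{good}; see also \citet{wilson}. Our $e_S$ is an e-value, and e-values can be averaged under any dependence \citep{vovkw}. \citet{vww} characterize admissible merging rules under arbitrary dependence, and \citet{gasparin} improve them under exchangeability. Theorem~\ref{thm:rule} concerns the larger class of rules that need only be valid for conditionally independent samples, and that may use more than the p-values. \citet{dombowsky} obtain nearly log-optimal e-values from Markov chains on the data space.

Missing information in testing is studied by \citet{nicolae}. The truncation used in our analysis of $p^*_S$ follows the treatment of importance sampling by \citet{chatterjee}. The quantity $1/p^\circ_S$ is a stepping-stone estimator \citep{xie} with one sample per step; see also \citet{neal}. The proof of Theorem~\ref{thm:calls} uses a coupling argument familiar from cryptography \citep{bellare}.

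\section{Theory}
\label{sec:theory}

Let $\Pp^0$ denote probability under nature's density $L$, including the randomness of the posterior samples, and let $m^0$ be the law of $Y^0$. The likelihood ratio available to an oracle is
\[
r(y)=\frac{dm^0}{dm}(y)=\int L\,d\Pi_y .
\]
Statements about a dataset $y$ are understood to hold almost surely. All proofs are given in Section~\ref{sec:proofs}.

\subsection{Power and localization}

\begin{proposition}
\label{prop:valid}
For both p-values, $\E(1/p_S\mid Y^0=y)=B_S(y)$. Under the null, $\Pp(p_S\le\alpha)\le\alpha$ for every $\alpha>0$. For $p^*_S$, this holds under any dependence among the posterior samples.
\end{proposition}

Fix a nonempty set $S_0$ of $s$ modules, to be thought of as the faulty ones. Two random variables govern the performance of the checks:
\[
I=\log\frac{L(U^0)}{r(Y^0)},\qquad \Delta=\log\frac{L(U^0)}{e_{S_0}(U^0)} .
\]
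The \emph{missing information} $I$ is the evidence that is lost by observing $Y^0$ in place of $U^0$. The gap $\Delta$ measures how well the summary captures the fault, and it does not involve $g$. For a resolved fault in $S_0$, \eqref{eq:dom} gives $\Delta\le\log M_{S_0}$.

For localization, we also need the overlap
\[
\beta_S=\int\min\{r,B_S\}\,dm ,
\]
which is the smallest sum of error probabilities in testing $m^0$ against $m_S$. It limits every method. Suppose that $S\not\supseteq S_0$, and that some procedure returns $S_0$ under $L$ and returns a subset of $S$ under each fault in $S$, always with error probability at most $\varepsilon$. Since $e_S$ is itself a fault in $S$, it follows that $\beta_S\le2\varepsilon$.

\begin{theorem}
\label{thm:main}
Consider any model and any density $L$. For $\rho\ge0$ and $\tau\in\mathbb R$, put
\[
\begin{array}{lll}
\Gamma=4e^{\rho}, & \eta=2\Pp^0(\Delta>\rho)+2\Pp^0(I>\tau)+\exp(-Te^{-\tau}/16) & \text{if } p_S=p^*_S,\\[3pt]
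\Gamma=2e^{\rho+R_{S_0}/J}, & \eta=2\Pp^0(\Delta>\rho) & \text{if } p_S=p^\circ_S .
\end{array}
\]
\begin{enumerate}
\item[(i)] \emph{Evidence.} For $\delta>0$ and every $S$,
\[
\Pp^0\{1/p_{S_0}<\delta\, r(Y^0)/\Gamma\}\le\eta+\delta,\qquad \Pp^0\{1/p_S>r(Y^0)/\delta\}\le\delta .
\]
\item[(ii)] \emph{Power.} If some test of $m$ has level $\alpha'$ and power $1-\beta'$ against $m^0$, then for every $\alpha>0$,
\[
\Pp^0(p_{S_0}>\alpha)\le\beta'+\Gamma\alpha'/\alpha+\eta .
\]
\item[(iii)] \emph{Localization.} Suppose that $S_0\in\mathcal S$, and that $\beta_S\le\beta$ for all other $S\in\mathcal S$ with $|S|\le s$. Then
\[
\Pp^0(\widehat S\ne S_0)\le\Gamma\,|\mathcal S|\,(e^{\lambda s}\beta+e^{-\lambda})+\eta .
\]
If all candidates have the same size, the bound improves to $\Gamma\,|\mathcal S|\,\beta+\eta$.
\end{enumerate}
\end{theorem}

For a resolved fault, take $\rho=\log M_{S_0}$. The tempered check then has $\eta=0$, and $J\ge R_{S_0}$ gives $\Gamma\le 2eM_{S_0}$. Together with $\beta\le2\varepsilon$, this yields the bound in the introduction. The repaired model is also accurate however large the fault, since \eqref{eq:dom} implies $\KL(m^0\,\|\,m_{S_0})\le\log M_{S_0}$. If the prior is wrong as well, with the true prior density at most $C$ times the assumed one, then the bound on $\Delta$ grows by only $\log C$.

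Part (i) shows that no module can have a much smaller p-value than the faulty one. It also describes the role of the parametrization. The ratio $r$ depends only on the distribution of the data. Hence all parametrizations that resolve the fault give the same evidence, up to a factor of order $\Gamma$. They differ in the number of samples needed, because
\[
\E^0 I=\int L\log L\,du-\KL(m^0\,\|\,m)
\]
whenever the integral is finite. The preferable parametrization is the one that expresses the fault by the smallest change in the law of the u-values.

The next result removes the requirement that the fault be resolved. For a stationary process with values in $(0,1)$, let $D_k$ be the relative entropy of $k$ consecutive terms with respect to the uniform distribution. The process has \emph{finite relative entropy rate} if $\sup_k D_k/k<\infty$.

\begin{corollary}
\label{cor:universal}
Consider any sequence of models with $K$ modules of $N$ u-values each, where $K$ and $S_0$ are fixed and $N\to\infty$. Summarize each module by its counts of words of length $\lfloor\sqrt{\log N}\rfloor+1$, using $d_N$ equal bins, where $d_N$ is the largest power of two not exceeding $\log N$. Let $L$ be a fault in $S_0$ under which the modules in $S_0$ are independent, each being the first $N$ terms of a fixed stationary process of finite relative entropy rate. Use either $J=\lceil\log N\rceil$ tempered samples, or $T$ ordinary samples with $\log T-I\to\infty$ in probability.
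\begin{enumerate}
\item[(i)] $\log(1/p_{S_0})=\log r(Y^0)+o_P(N)$.
\item[(ii)] If some tests of level $e^{-cN}$ have power tending to one, then $\Pp^0(p_{S_0}\le e^{-c'N})\to1$ for all $c'<c$.
\item[(iii)] If the hypothesis of Theorem~\ref{thm:main}(iii) holds with $\beta=e^{-cN}$, and $\lambda=c'N$ with $0<c'<c/s$, then $\Pp^0(\widehat S=S_0)\to1$.
\end{enumerate}
\end{corollary}

Thus a single check, chosen without reference to the model or the fault, attains the optimal Bahadur slope against errors of location, scale, shape and serial dependence of any order.

In hierarchical models, conditional independence can replace tempering. Suppose that $U$ consists of a global block $U_{[0]}$ and groups $U_{[1]},\dots,U_{[n]}$ that are independent given $(U_{[0]},Y)$. Draw $T$ independent posterior samples of $U_{[0]}$. For each of them, draw $J$ conditionally independent samples of every group. Let $1/p^\dagger_S$ be the average of $e_S$ over the $TJ^n$ ways to assemble a complete vector. When the summary is a sum of counts over groups, this average is computed by $n$ convolutions per global sample.

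\begin{proposition}
\label{prop:recombine}
The p-value $p^\dagger_S$ is valid. Suppose that $L=\prod_{i=1}^nL_i(U_{[i]})$ is a resolved fault in $S_0$ with $1/C\le L_i\le C$. Put $r(y,u_0)=\E(L\mid Y=y,U_{[0]}=u_0)$ and $I_0=\log\{r(Y^0,U^0_{[0]})/r(Y^0)\}$. Then the conclusions of Theorem~\ref{thm:main} hold for $p^\dagger_S$, with
\[
\Gamma=16M_{S_0}\exp(nC^4/J),\qquad \eta=2\Pp^0(I_0>\tau)+\exp(-Te^{-\tau}/32).
\]
\end{proposition}

Only the information missing about the global parameters now carries an exponential cost.

\subsection{What a given number of samples reveals}

We next describe the check of an arbitrary set $S$, faulty or not, at an arbitrary $T$. Drop the subscript $S$, and let $\nu_y$ be the distribution of $H$ under $\Pi_y$. The fault $L_h=\one(H=h)/\nu(h)$ has likelihood ratio $\nu_y(h)/\nu(h)$ and missing information $\log\{1/\nu_y(h)\}$. Define
\[
\Lambda_y(t)=\max\{\nu_y(h)/\nu(h):\ \nu_y(h)\ge1/t\},\qquad \max\emptyset=0 .
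\]
This is the likelihood ratio of the best explanation $L_h$ whose missing information is at most $\log t$.

\begin{theorem}
\label{thm:law}
Let $0<\delta\le1/2$. Given $Y^0=y$, with probability at least $1-3\delta$,
\[
\frac1{2M}\,\Lambda_y\Big(\frac{T}{8\log(1/\delta)}\Big)\ \le\ \frac1{p^*}\ \le\ \frac1\delta\,\Lambda_y\Big(\frac{TM}{\delta}\Big).
\]
\end{theorem}

This explains how misspecification spreads. A correct module is implicated to the extent that changing it could explain the data. At small $T$, a partial explanation with little missing information can defeat the true explanation.

One might hope that another combination rule avoids this. Let $V$ be a finite-valued function of the u-values in $S$, each of whose values has positive probability. Suppose that a finite group $\Omega$ acts on these values, preserves the null law of $V$, and has the level sets of $H$ as its orbits. Two cases are of interest: $V=H$ with the trivial group, and $V$ the vector of bin labels with $\Omega$ the permutation group and $H$ the histogram. A \emph{rule} is a rejection probability $\varphi(V^{(1)},\dots,V^{(T)})$ that is unchanged when one element of $\Omega$ is applied to all samples. It is \emph{model-free of level $\alpha$} if its Type I error is at most $\alpha$ in every model containing these modules.

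\begin{theorem}
\label{thm:rule}
Let $\varphi$ be a model-free rule of level $\alpha>0$, and let $0<\delta\le1/2$. For every model, dataset $y$ and number of samples $T$,
\[
\Pp\Big(\varphi\text{ rejects and }\ p^*>\frac{8\log(1/\delta)}{\delta}\,M\alpha\ \Big|\ Y^0=y\Big)\le2\delta .
\]
\end{theorem}

Both procedures use the same samples here. The theorem covers every valid way of merging p-values computed from $H$. It also covers rules that use correlations between samples or posterior means of individual bin labels.

The Cauchy rule \citep{liu} adopted by \citet{cm} is close to the harmonic mean, provided that it is applied to exact tests. Let $\bar p(h,\xi)$ be the null probability of values less likely than $h$, plus $\xi$ times the null probability of values exactly as likely. With independent uniform $\xi_1,\dots,\xi_T$, the Cauchy statistic is $\mathcal C=T^{-1}\sum_t\cot\{\pi\bar p(H(U^{(t)}),\xi_t)\}$. Its nominal p-value is asymptotic to $1/(\pi\mathcal C)$ as $\mathcal C\to\infty$.

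\begin{proposition}
\label{prop:cauchy}
Let $0<\delta<1$ and $\kappa=(4/\delta)\log(4T/\delta)$. Given the samples, with probability at least $1-\delta$,
\[
1/p^*-M\kappa-1\ \le\ \pi\mathcal C\ \le\ M\kappa/p^*+1 .
\]
\end{proposition}

\subsection{Lower bounds}

The factor $M$ is the price of not knowing the fault.

\begin{theorem}
\label{thm:penalty}
Given a summary $H$, let $M'$ be the number of values $h$ with $\nu(h)\le1/M$. There is a model with $M'$ resolved faults such that each is detected with power one by some test of level $1/M'$, while every test of level $\alpha$ has power at most $\alpha$ against one of them. For a histogram with a fixed number $d\ge2$ of equal bins, $M'/M\to1$ as $N\to\infty$.
\end{theorem}

Taking $\alpha=1/2$ shows that no method satisfies Theorem~\ref{thm:main}(ii) for all resolved faults with $\eta=0$ and $\Gamma<M'/4$, even if it is designed for the model.

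The threshold on $T$ is also not peculiar to UPCs. Define a \emph{call} to be an evaluation of $g$ at any point, or a sample from $\Pi_y$ for any dataset $y$. Consider algorithms that receive $Y^0$ and learn about $g$ only through adaptively chosen calls. These include posterior predictive checks with generic test quantities, their calibration by simulation, and classifiers trained on simulated data.

\begin{theorem}
\label{thm:calls}
Let $1\le\ell\le N$. Take two modules of $N$ u-values, each summarized by the number of its u-values above $1/2$. Under fault $a\in\{1,2\}$, the u-values of module $a$ are independent and uniform on $(0,1/2)$. There is a randomly chosen map $g$ with the following properties under either fault.
\begin{enumerate}
\item[(i)] We always have $I\le\ell\log2$, and some test of level $2^{\ell-N}$ has power one. For the other module $b$, the mean of $\beta_{\{b\}}$ over $g$ is at most $2^{\ell-N+1}$.
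\item[(ii)] For every algorithm making at most $T$ calls, the laws of its output under the fault and under the null, averaged over $g$, differ by at most $2^{1-\ell}T$ in total variation.
\end{enumerate}
\end{theorem}

For instance, let $\ell=N/2$. An algorithm making $o(2^{\ell})$ calls asymptotically neither detects the fault nor locates it better than a coin toss. By Theorem~\ref{thm:main}, $16\cdot2^{\ell}\log(1/\delta)$ ordinary samples do both, with error $\delta+o(1)$. The threshold is therefore sharp up to a constant factor. In contrast, three tempered samples per module locate the fault with mean error probability at most $8(N+1)2^{-N/6}$. Refitting a modified model can thus save exponentially many samples over any analysis of the original one.

\section{Examples}
\label{sec:examples}

\subsection{Screening for a rare condition}

Return to Example~\ref{ex:screen}, with $H_1=\sum_iZ_i$ and $H_2=\sum_{ij}F_{ij}$. Suppose that the true prevalence is $0.1$. This is a resolved fault in module 1. Two positive results have probability $0.0991$ under the model and $0.181$ under nature, and the model attributes most of them to two false positives.

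In a posterior sample, the subjects are i.i.d.\ under $\Pp^0$, with
\[
\E^0\widetilde Z_i=0.181\cdot\frac{0.01}{0.0991}\approx0.01826,\qquad
\E^0\widetilde F_{ij}=0.189+0.181\cdot\frac{0.0921}{0.0991}\approx0.35722 .
\]
If $T=e^{o(n)}$, Hoeffding's inequality and a union bound place the frequencies in all samples within $o_P(1)$ of these means. By Stirling's formula, $n^{-1}\log(1/p^*_a)$ then converges to a Bernoulli relative entropy, doubled for module 2. The limits are approximately
\[
0.0028\ \text{ for the faulty module},\qquad 0.0151\ \text{ for the correct module}.
\]
The wrong module is selected with probability tending to one. By Theorem~\ref{thm:rule}, no model-free rule improves the first exponent with this many samples.

Nevertheless, the fault is identifiable. The repair of module 2 is a uniform mixture over the false positive rate $f$, under which the results $(0,0)$ and $(1,0)$ have probabilities $0.99(1-f)^2$ and $0.99f(1-f)$. Nature's probabilities are $0.441$ and $0.189$. Their ratio would force $f=0.3$, which gives $0.4851$ in place of $0.441$. So nature lies at positive distance from this compact curve, and Hoeffding's inequality gives $\beta_{\{2\}}\le e^{-cn}$ for some $c>0$ and all large $n$.

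The law of large numbers gives $n^{-1}\log r\to0.0310$ and $I/n\to0.1135$, to four decimals. By Theorem~\ref{thm:main}, taking $T\ge e^{0.114n}$ raises the exponent of module 1 to $0.0310$ and selects it with probability tending to one. The exponential cost is avoidable here. Since $R_{\{1\}}\le n\log100$, any fixed $J>\log(100)/c$ makes the tempered selection correct with exponentially small error. Proposition~\ref{prop:recombine} applies with $I_0=0$, so a bounded number of ordinary samples also achieves any fixed error probability for large $n$, once they are recombined across subjects.

\subsection{A normal random effects model}

Let $Y_{ij}=A_i+\sigma E_{ij}$ for $i=1,\dots,N$ and $j=1,2$, where $\sigma$ is known and the $A_i$ and $E_{ij}$ are independent standard normal. The three modules generate $(A_i)$, $(E_{i1})$ and $(E_{i2})$. Suppose that the $A_i$ actually have variance $v>1$.

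Let $X_i=(A_i,E_{i1},E_{i2})$. A posterior sample of $X_i$ is $PX_i+(\mathrm{Id}-P)X_i'$, where $X_i'$ is an independent standard normal vector and $P$ is the orthogonal projection onto the span of $(1,\sigma,0)$ and $(1,0,\sigma)$. The first column of $P$ is $(2,\sigma,\sigma)/(2+\sigma^2)$. Hence the sampled variables are centered normal, with
\[
\operatorname{Var}(\widetilde A_i)=1+\frac{4(v-1)}{(2+\sigma^2)^2},\qquad
\operatorname{Var}(\widetilde E_{ij})=1+\frac{\sigma^2(v-1)}{(2+\sigma^2)^2}.
\]
For $\sigma>2$, both correct modules look worse than the faulty one. However, a fault in one error module leaves the other column of $Y$ with its null distribution, while nature changes the variance of both columns. The overlaps are therefore exponentially small. By Corollary~\ref{cor:universal}, the smallest of the three tempered p-values identifies the random effects with probability tending to one.

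\section{Discussion}
\label{sec:discussion}

Default checks on u-values can replace model-specific test quantities with no loss in error exponent, for localization as well as detection. The posterior samples must, however, reach the configurations that explain the misfit. Because $\Pp^0(r<\delta)\le\delta$, the missing information is at most $\log L(U^0)+O_P(1)$, so polynomially many samples suffice when $\log L(U^0)$ is of order $\log N$. Large faults are the ones at risk of being attributed to the wrong module. For these, the results favor tempering or recombination before any part of the model is changed.

The theory has several limits. The power bounds assume exact, independent samples, and they count samples rather than running time. Sampling a tempered posterior can be hard, as Theorem~\ref{thm:calls} implies. The factor $M$ makes the guarantees uninformative when $\log r$ is small compared with $\log M$. The proof of Theorem~\ref{thm:main} applies to any positive densities $e_S$, so one can reduce $\Delta$ for small faults by giving them more weight in \eqref{eq:e}. Finally, the null hypothesis includes the prior, as in \citet{cm}. It would be useful to extend the power bounds to Markov chain output, and to choose the temperatures adaptively in applications.

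\begin{thebibliography}{99}
\small
\bibitem[Bellare and Rogaway(2006)]{bellare} Bellare, M. and Rogaway, P. (2006). The security of triple encryption and a framework for code-based game-playing proofs. \emph{EUROCRYPT}, 409--426.
\bibitem[Box(1980)]{box} Box, G. E. P. (1980). Sampling and Bayes' inference in scientific modelling and robustness. \emph{J. R. Stat. Soc. A} 143, 383--430.
\bibitem[Cabral et al.(2023)]{cabral} Cabral, R., Bolin, D. and Rue, H. (2023). Robustness, model checking and latent Gaussian models. arXiv:2307.12365.
\bibitem[Chatterjee and Diaconis(2018)]{chatterjee} Chatterjee, S. and Diaconis, P. (2018). The sample size required in importance sampling. \emph{Ann. Appl. Probab.} 28, 1099--1135.
\bibitem[Covington and Miller(2025)]{cm} Covington, C. T. and Miller, J. W. (2025). Bayesian model criticism using uniform parametrization checks. arXiv:2503.18261.
\bibitem[Dombowsky et al.(2026)]{dombowsky} Dombowsky, A., Engelhardt, B. E. and Ramdas, A. (2026). Besag--Clifford e-values for unnormalized testing. arXiv:2603.15845.
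\bibitem[Dutta and Moran(2026)]{dutta} Dutta, S. and Moran, G. E. (2026). Aggregated posterior predictive checks for generative modeling. arXiv:2609.20999.
\bibitem[Feder and Merhav(2002)]{feder} Feder, M. and Merhav, N. (2002). Universal composite hypothesis testing: a competitive minimax approach. \emph{IEEE Trans. Inform. Theory} 48, 1504--1517.
\bibitem[Gasparin et al.(2025)]{gasparin} Gasparin, M., Wang, R. and Ramdas, A. (2025). Combining exchangeable p-values. \emph{Proc. Natl. Acad. Sci.} 122.
\bibitem[Gelman et al.(1996)]{gms} Gelman, A., Meng, X.-L. and Stern, H. (1996). Posterior predictive assessment of model fitness via realized discrepancies. \emph{Statist. Sinica} 6, 733--807.
\bibitem[Good(1958)]{good} Good, I. J. (1958). Significance tests in parallel and in series. \emph{J. Amer. Statist. Assoc.} 53, 799--813.
\bibitem[Hoeffding(1965)]{hoeffding} Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. \emph{Ann. Math. Statist.} 36, 369--401.
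\bibitem[Johnson(2007)]{johnson} Johnson, V. E. (2007). Bayesian model assessment using pivotal quantities. \emph{Bayesian Anal.} 2, 719--733.
\bibitem[Liu and Xie(2020)]{liu} Liu, Y. and Xie, J. (2020). Cauchy combination test: a powerful test with analytic p-value calculation under arbitrary dependency structures. \emph{J. Amer. Statist. Assoc.} 115, 393--402.
\bibitem[Neal(2001)]{neal} Neal, R. M. (2001). Annealed importance sampling. \emph{Stat. Comput.} 11, 125--139.
\bibitem[Nicolae et al.(2008)]{nicolae} Nicolae, D. L., Meng, X.-L. and Kong, A. (2008). Quantifying the fraction of missing information for hypothesis testing in statistical and genetic studies. \emph{Statist. Sci.} 23, 287--312.
\bibitem[Nott et al.(2021)]{nott} Nott, D. J., Seah, M., Al-Labadi, L., Evans, M., Ng, H. K. and Englert, B.-G. (2021). Using prior expansions for prior-data conflict checking. \emph{Bayesian Anal.} 16, 203--231.
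\bibitem[Robins et al.(2000)]{robins} Robins, J. M., van der Vaart, A. and Ventura, V. (2000). Asymptotic distribution of P values in composite null models. \emph{J. Amer. Statist. Assoc.} 95, 1143--1156.
\bibitem[Ryabko(1984)]{ryabko} Ryabko, B. (1984). Twice-universal coding. \emph{Probl. Inf. Transm.} 20, 173--177.
\bibitem[Seth et al.(2019)]{seth} Seth, S., Murray, I. and Williams, C. K. I. (2019). Model criticism in latent space. \emph{Bayesian Anal.} 14, 703--725.
\bibitem[Thompson and Guo(1991)]{thompson} Thompson, E. A. and Guo, S. W. (1991). Evaluation of likelihood ratios for complex genetic models. \emph{IMA J. Math. Appl. Med. Biol.} 8, 149--169.
\bibitem[Verdinelli and Wasserman(1998)]{verdinelli} Verdinelli, I. and Wasserman, L. (1998). Bayesian goodness-of-fit testing using infinite-dimensional exponential families. \emph{Ann. Statist.} 26, 1215--1241.
\bibitem[Vovk and V'yugin(1993)]{vovkv} Vovk, V. G. and V'yugin, V. V. (1993). On the empirical validity of the Bayesian method. \emph{J. R. Stat. Soc. B} 55, 253--266.
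\bibitem[Vovk and Wang(2021)]{vovkw} Vovk, V. and Wang, R. (2021). E-values: calibration, combination and applications. \emph{Ann. Statist.} 49, 1736--1754.
\bibitem[Vovk et al.(2022)]{vww} Vovk, V., Wang, B. and Wang, R. (2022). Admissible ways of merging p-values under arbitrary dependence. \emph{Ann. Statist.} 50, 351--375.
\bibitem[Wang(2026)]{wang} Wang, R.-Y. (2026). Model criticism via stochastic optimization. arXiv:2610.37837.
\bibitem[Wilson(2019)]{wilson} Wilson, D. J. (2019). The harmonic mean p-value for combining dependent tests. \emph{Proc. Natl. Acad. Sci.} 116, 1195--1200.
\bibitem[Xie et al.(2011)]{xie} Xie, W., Lewis, P. O., Fan, Y., Kuo, L. and Chen, M.-H. (2011). Improving marginal likelihood estimation for Bayesian phylogenetic model selection. \emph{Syst. Biol.} 60, 150--160.
\bibitem[Xu et al.(2026)]{xu} Xu, J., Zeng, D., Paisley, J. and Zhao, Q. (2026). Detection is not localization: identifiability-guided repair of probabilistic programs written by language models. arXiv:2606.31630.
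\bibitem[Yuan and Johnson(2012)]{yuan} Yuan, Y. and Johnson, V. E. (2012). Goodness-of-fit diagnostics for Bayesian hierarchical models. \emph{Biometrics} 68, 156--164.
\end{thebibliography}

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}{\Large Supplementary material}\end{center}

\section{Proofs}
\label{sec:proofs}

We repeatedly use the following Chernoff bound: if $X$ is a sum of independent $[0,1]$-valued variables and $\E X=\mu$, then
\begin{equation}
\label{eq:chernoff}
\Pp(X\le\mu/2)\le e^{-\mu/8}.
\end{equation}
We have $r(Y^0)>0$ almost surely, and the conditional law of $U^0$ given $Y^0=y$ is $\Pi^0_y(du)=L(u)\Pi_y(du)/r(y)$. Conditioning on $Y^0=y$ is abbreviated to conditioning on $y$.

\begin{proof}[\bf Proof of Proposition~\ref{prop:valid}]
For $p^*_S$, the identity follows from linearity of expectation. For $p^\circ_S$, put $Z(\gamma)=\int e_S^\gamma\,d\Pi_y$. Then
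\begin{equation}
\label{eq:step}
\E\{e_S(W^{(j)})^{\pm1/J}\mid y\}=\frac{Z((j\pm1)/J)}{Z(j/J)}.
\end{equation}
With the plus sign, the product over $j$ telescopes to $Z(1)/Z(0)=B_S(y)$. Since $\int B_S\,dm=\int e_S\,du=1$, Markov's inequality gives validity.
\end{proof}

\begin{lemma}
\label{lem:key}
With $\Gamma$ and $\eta$ as in Theorem~\ref{thm:main}, there is an event $G$ with $\Pp^0(G^c)\le\eta$ such that, for every $S\ne S_0$, including $S=\emptyset$,
\begin{equation}
\label{eq:key}
\E\big(\one_G\;p_{S_0}/p_S\mid y\big)\le\Gamma B_S(y)/r(y).
\end{equation}
\end{lemma}

\begin{proof}
First consider ordinary samples. Let $A_y=\{u:L(u)\le e^\tau r(y),\ L(u)\le e^\rho e_{S_0}(u)\}$. By Markov's inequality, $\Pi^0_y(A_y)\ge1/2$ outside a set of datasets of probability at most $2\Pp^0(I>\tau)+2\Pp^0(\Delta>\rho)$. For $y$ outside this set, the variables
\[
X_t=\one(U^{(t)}\in A_y)\,L(U^{(t)})/r(y)
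\]
are independent, lie in $[0,e^\tau]$, and have mean $\Pi^0_y(A_y)\ge1/2$. Applying \eqref{eq:chernoff} to $\sum_te^{-\tau}X_t$ shows that their average is at least $1/4$, except with probability $\exp(-Te^{-\tau}/16)$. Let $G$ be the event that the average is at least $1/4$. Since $e_{S_0}(U^{(t)})\ge e^{-\rho}r(y)X_t$, we have $p^*_{S_0}\le\Gamma/r(y)$ on $G$. Now \eqref{eq:key} follows from $\E(1/p^*_S\mid y)=B_S(y)$.

For tempered samples, let $G$ be the set of datasets with $\Pi^0_y(L\le e^\rho e_{S_0})\ge1/2$. Then $\Pp^0(G^c)\le2\Pp^0(\Delta>\rho)$, and on $G$,
\[
B_{S_0}(y)\ge e^{-\rho}\int_{\{L\le e^\rho e_{S_0}\}}L\,d\Pi_y\ge e^{-\rho}r(y)/2 .
\]
Use \eqref{eq:step} for $S_0$ with the minus sign. The product telescopes to
\[
\E(p^\circ_{S_0}\mid y)=\frac{Z(-1/J)}{Z(1-1/J)}\le\frac{(\min e_{S_0})^{-1/J}(\max e_{S_0})^{1/J}}{Z(1)}=\frac{e^{R_{S_0}/J}}{B_{S_0}(y)} ,
\]
where we used $Z(1)\le(\max e_{S_0})^{1/J}Z(1-1/J)$. On $G$, this is at most $\Gamma/r(y)$. The runs for $S$ and $S_0$ are independent given $y$, so \eqref{eq:key} follows.
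\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
(i) Taking $S=\emptyset$ in \eqref{eq:key} gives $\E^0(\one_G\,p_{S_0}\,r)\le\Gamma$. For every $S$, we also have $\E^0\{1/(p_Sr)\}=\int_{\{r>0\}}B_S\,dm\le1$. Both claims follow from Markov's inequality.

(ii) Let $\psi$ be the rejection probability of the given test. Conditional Markov's inequality and \eqref{eq:key} give $\Pp(G,\ p_{S_0}>\alpha\mid y)\le\min\{1,\Gamma/(\alpha r(y))\}$. Integrating against $m^0=r\,m$ yields
\[
\Pp^0(G,\ p_{S_0}>\alpha)\le\int\min\{r,\Gamma/\alpha\}\,dm\le\int\{(1-\psi)r+\psi\,\Gamma/\alpha\}\,dm\le\beta'+\Gamma\alpha'/\alpha .
\]

(iii) If $\widehat S=S\ne S_0$, then $p_{S_0}/p_S\ge e^{\lambda(|S|-s)}$. Put $c_S=\Gamma e^{\lambda(s-|S|)}$. Arguing as in (ii),
\[
\Pp^0(G,\ \widehat S=S)\le\int\min\{r,c_SB_S\}\,dm .
\]
If $|S|>s$, this is at most $c_S\le\Gamma e^{-\lambda}$. If $|S|\le s$, then $c_S\ge1$, and it is at most $c_S\beta_S\le\Gamma e^{\lambda s}\beta$. If $|S|=s$, then $c_S=\Gamma$. Sum over $S$ and add $\Pp^0(G^c)$.
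\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:universal}]
We first show that $\Delta_+=o_P(N)$. Fix a faulty module, let $L_a$ be the density of its $N$ u-values, and put $\bar D=\sup_kD_k/k$. Let $V_1,V_2,\dots$ be the bin labels of its process at resolution $d$. Let $D_{k,d}$ be the relative entropy of $(V_1,\dots,V_k)$ with respect to the uniform distribution, with $D_{0,d}=0$. The increment $h_{k,d}=D_{k+1,d}-D_{k,d}$ equals $\log d$ minus the conditional entropy of $V_{k+1}$ given $V_1,\dots,V_k$. By stationarity, it is nondecreasing in $k$, so $h_{k,d}\ge D_{k+1,d}/(k+1)$.

The dyadic partitions generate the Borel sets, so $D_{k,d_N}\to D_k$ for each fixed $k$. Writing $k_N=\lfloor\sqrt{\log N}\rfloor$, we obtain
\[
\liminf_N h_{k_N,d_N}\ge\liminf_N h_{k,d_N}\ge D_{k+1}/(k+1)\qquad\text{for every }k.
\]
Hence $h_{k_N,d_N}\ge\bar D-o(1)$. Let $Q$ be the conditional distribution of a label given the preceding $k_N$ labels, taken to be uniform after contexts of probability zero. Define
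\[
L'_a=\prod_{i=k_N+1}^N d_N\,Q(V_i\mid V_{i-k_N},\dots,V_{i-1}).
\]
This is a probability density and a function of the word counts. Moreover,
\[
\E^0\log(L_a/L'_a)=D_N-(N-k_N)h_{k_N,d_N}\le o(N).
\]
The negative part of $\log(L_a/L'_a)$ has mean at most $\E^0(L'_a/L_a)\le1$, so the positive part has mean $o(N)$. Applying \eqref{eq:dom} to $\prod_{a\in S_0}L'_a$ gives
\[
\Delta\le\log M_{S_0}+\sum_{a\in S_0}\log(L_a/L'_a).
\]
Since $\log M_{S_0}\le s\,d_N^{k_N+1}\log(N+1)=N^{o(1)}$, it follows that $\Delta_+=o_P(N)$.

Choose $\rho=o(N)$ with $\Pp^0(\Delta>\rho)\to0$. For tempered samples, $R_{S_0}/J\le sN\log d_N/\log N=o(N)$. For ordinary samples, choose $\tau$ with $\Pp^0(I>\tau)\to0$ and $\log T-\tau\to\infty$. In both cases $\Gamma=e^{o(N)}$ and $\eta\to0$. The three claims follow from the three parts of Theorem~\ref{thm:main}, using $\delta=1/N$ in the first and $|\mathcal S|\le2^K$ in the last.
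\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:recombine}]
Each assembled vector has law $\Pi_y$. Thus $\E(1/p^\dagger_S\mid y)=B_S(y)$, which gives validity.

Fix $y$ and a global sample $u_0$. Let $r_i=\E(L_i\mid y,u_0)$, so that $r(y,u_0)=\prod_ir_i$. The average of $L$ over the $J^n$ assemblies is $\hat r=r(y,u_0)\prod_i\bar X_i$, where $\bar X_i$ is the average of $J$ independent copies of $L_i/r_i$. These copies have mean one and lie in $[C^{-2},C^2]$, so $\operatorname{Var}(\bar X_i)\le C^2/J$. The identity $1/x=2-x+(x-1)^2/x$ then gives $\E(1/\bar X_i)\le1+C^4/J$. By independence and Markov's inequality, with probability at least $1/2$,
\begin{equation}
\label{eq:inner}
\hat r\ge\tfrac12\,r(y,u_0)\exp(-nC^4/J).
\end{equation}

For the $t$th global sample $u_0$, let $X_t$ equal $r(y,u_0)/r(y)$ if this ratio is at most $e^\tau$ and \eqref{eq:inner} holds, and let $X_t=0$ otherwise. The ratio is the density of nature's posterior of $U_{[0]}$ with respect to the model's. Therefore $\E(X_t\mid y)\ge\frac12\Pp^0(I_0\le\tau\mid y)$, which is at least $1/4$ outside a set of datasets of probability at most $2\Pp^0(I_0>\tau)$. By \eqref{eq:chernoff}, the event $G$ that the $X_t$ average at least $1/8$ satisfies $\Pp^0(G^c)\le\eta$. On $G$, \eqref{eq:dom} and \eqref{eq:inner} give $p^\dagger_{S_0}\le\Gamma/r(y)$. Hence \eqref{eq:key} holds, and the proof of Theorem~\ref{thm:main} applies.
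\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:law}]
Let $n_h$ be the number of samples with $H=h$, so that $1/p^*=\sum_hn_h/\{TM\nu(h)\}$. If the lower bound is nonzero, let $h$ attain the maximum in it. Then $\E(n_h\mid y)=T\nu_y(h)\ge8\log(1/\delta)$. By \eqref{eq:chernoff}, $n_h\ge T\nu_y(h)/2$ with probability at least $1-\delta$, and this proves the lower bound.

The values with $\nu_y(h)<\delta/(TM)$ have total mass at most $\delta/T$, so with probability at least $1-\delta$ none is sampled. The contribution of the other values to $1/p^*$ has mean at most $\Lambda_y(TM/\delta)$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:rule}]
Put $\zeta=\delta/\alpha$ and $A=\{h:\nu_y(h)>\zeta\nu(h)\}$. Let $a=\nu_y(A)$, and let $n_A$ be the number of samples with $H\in A$.

We first show that $\E\{\varphi\,\one(n_A=0)\mid y\}\le\delta$. We may assume that $a<1$. Let $Q_0$ be the null law of $V$, and let $Q$ be its law under $\Pi_y$ conditioned on $H\notin A$. Write $\omega Q$ for the image of $Q$ under $\omega\in\Omega$, and put $\bar Q=|\Omega|^{-1}\sum_\omega\omega Q$ and $w=(1-a)/\zeta$. Both $\bar Q$ and $Q_0$ are constant on orbits. The $\bar Q$-mass of orbit $h$ is $\nu_y(h)\one(h\notin A)/(1-a)\le\nu(h)/w$. Hence $w\bar Q\le Q_0$ pointwise.

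Using one additional u-value, we can therefore define a model whose dataset $Y'\in\Omega\cup\{*\}$ satisfies
\[
\Pp(Y'=\omega\mid U)=\frac{w\,(\omega Q)(V)}{|\Omega|\,Q_0(V)},\qquad\omega\in\Omega,
\]
with the remaining probability assigned to $*$. In this model $\Pp(Y'\ne*)=w$, and the posterior of $V$ given $Y'=\omega$ is $\omega Q$. Since $\varphi$ is invariant and has level $\alpha$ in this model, $w\int\varphi\,dQ^{T}\le\alpha$. In the original model, it follows that
\[
\E\{\varphi\,\one(n_A=0)\mid y\}=(1-a)^T\int\varphi\,dQ^{T}\le(1-a)\alpha/w=\delta .
\]

Next, put $c=1/\{8\log(1/\delta)\}\le1/2$. The event $1\le n_A<cTa$ is empty unless $Ta>1/c$, and in that case it has probability at most $\delta$ by \eqref{eq:chernoff}. On the remaining event, $n_A\ge1$ and $n_A\ge cTa$. Every $h\in A$ satisfies $\nu(h)<a/\zeta$, so
\[
\frac1{p^*}\ge\frac{n_A}{T}\cdot\frac{\zeta}{Ma}\ge\frac{c\zeta}{M}=\frac{\delta}{8\log(1/\delta)\,M\alpha}. \qedhere
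\]
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:cauchy}]
For $0<p<1$, the partial fraction expansion of the cotangent gives
\[
\pi\cot(\pi p)=\frac1p-\frac1{1-p}+\sum_{k\ge1}\frac{1-2p}{(k+p)(k+1-p)},
\]
and the sum has absolute value at most $\sum_k1/\{k(k+1)\}=1$. The definition of $\bar p$ gives $\xi\nu(h)\le\bar p\le M\nu(h)$ and $1-\bar p\ge(1-\xi)\max\nu\ge(1-\xi)/M$. With $e_t=e(U^{(t)})$, we obtain
\[
\frac1{p^*}-\frac MT\sum_t\frac1{1-\xi_t}-1\ \le\ \pi\mathcal C\ \le\ \frac MT\sum_t\frac{e_t}{\xi_t}+1 .
\]
Let $w_1,\dots,w_T$ be nonnegative weights summing to one, and put $\epsilon=\delta/(4T)$. Since $\E\{\xi^{-1}\one(\xi\ge\epsilon)\}=\log(1/\epsilon)$,
\[
\Pp\Big(\sum_tw_t/\xi_t>\kappa\Big)\le T\epsilon+\log(1/\epsilon)/\kappa=\delta/2 .
\]
Apply this with weights proportional to $e_t$, and again with equal weights and $1-\xi_t$ in place of $\xi_t$.
\end{proof}

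\begin{proof}[\bf Proof of Theorem~\ref{thm:penalty}]
Let $\mathcal H'=\{h:\nu(h)\le1/M\}$, which is nonempty. Set $Y=H$ if $H\in\mathcal H'$. Otherwise, use an additional u-value to draw $Y\in\mathcal H'$ with probabilities proportional to $1/M'-\nu(h)$. These numbers are nonnegative and sum to $1-\nu(\mathcal H')$, so $Y$ is uniform on $\mathcal H'$ under the null.

For $h\in\mathcal H'$, the fault $L_h$ makes $Y=h$ almost surely. The test that rejects only at $h$ has level $1/M'$ and power one against it. A test $\psi$ of level $\alpha$ satisfies $\sum_h\psi(h)/M'\le\alpha$, so its power $\psi(h)$ is at most $\alpha$ for some $h$.

For histograms, Hoeffding's inequality shows that $\nu(h)>1/M$ forces every count to lie within $\{N\log(2M)/2\}^{1/2}$ of $N/d$. There are $O((N\log N)^{(d-1)/2})$ such histograms, whereas $M=\binom{N+d-1}{d-1}$ has order $N^{d-1}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:calls}]
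Let $X\in\{0,1\}^{2N}$ record which u-values exceed $1/2$. Choose a uniformly random permutation $\sigma$ of $\{0,1\}^{2N}$, and set $Y=\operatorname{head}(\sigma(X))$, where $\operatorname{head}$ deletes the last $\ell$ bits. Under the null, $Y$ is uniform, and each dataset has $2^\ell$ preimages $X$. Under fault $a$, $X$ is uniform on the set $A$ of $2^N$ strings that vanish on module $a$, and $L=2^N\one(X\in A)$.

(i) The dataset $Y^0$ has a preimage in $A$, so $r(Y^0)\ge2^{N-\ell}$ and $I\le\ell\log2$. The set $F=\operatorname{head}(\sigma(A))$ satisfies $m^0(F)=1$ and $m(F)\le2^{\ell-N}$, which provides the test. It also gives $\beta_{\{b\}}\le m_{\{b\}}(F)$. Under the repair of module $b$, module $a$ remains uniform, so $X\in A$ with probability $2^{-N}$. For each $x\notin A$, a union bound over $A$ gives
\[
\Pp\{\operatorname{head}(\sigma(x))\in F\}\le2^N\,\frac{2^\ell-1}{2^{2N}-1}\le2^{\ell-N}.
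\]
Thus the mean of $\beta_{\{b\}}$ is at most $2^{-N}+2^{\ell-N}\le2^{\ell-N+1}$.

(ii) Each call can be simulated with private randomness and one query to $\sigma$ or $\sigma^{-1}$. It therefore suffices to consider algorithms making $T$ such queries. Draw $\sigma$ uniformly, $z$ uniformly from $\{0,1\}^{2N}$, and $x$ uniformly from $A$, all independently. Let $\sigma'$ be $\sigma$ followed by the exchange of the outputs $z$ and $\sigma(x)$, and put $y=\operatorname{head}(z)$.

The pair $(\sigma,y)$ has the null law of the permutation and the dataset. For fixed $x$, the map $(\sigma,z)\mapsto(\sigma',\sigma(x))$ is an involution, so $\sigma'$ is uniform and independent of $x$. Since $\sigma'(x)=z$, the pair $(\sigma',y)$ has the corresponding law under fault $a$.

Run the algorithm on both pairs with the same private randomness. The runs agree unless the null run queries $\sigma$ at $x$ or $\sigma^{-1}(z)$, or queries $\sigma^{-1}$ at $\sigma(x)$ or $z$. Its queries are determined by $\sigma$, $y$ and the private randomness. Given these, $x$ is uniform on $A$, and $z$ is uniform on the $2^\ell$ completions of $y$. Each query therefore hits one of the exceptional points with probability at most $2^{-N}+2^{-\ell}\le2^{1-\ell}$. A union bound over the $T$ queries finishes the proof.
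\end{proof}

\end{document}
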